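\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{natbib,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\C{\mathcal C}
\newcommand\ES{\operatorname{ES}}
\newcommand\adj{{\mathrm{adj}}}
\newcommand\eps{\varepsilon}
\renewcommand\hat{\widehat}

\title[Randomization Inference under Arbitrary Designs]{Finite-sample Randomization Inference for the Local Average Treatment Effect under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
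We construct confidence sets for the local average treatment effect that have at least nominal coverage at every sample size, with heterogeneous effects, arbitrarily weak instruments, and any known assignment mechanism. Beyond identification, we assume only a bound $h$ on effect heterogeneity, and some such bound is necessary. The critical value is the mean of the upper tail of a randomization distribution, plus an explicit term that is of order $h/n$ in common balanced designs. The proof rests on convexity and needs no central limit theorem. We show that the tail mean cannot be lowered uniformly over designs, and that the usual randomization quantile, studentized or not, can have coverage arbitrarily close to zero. Under rerandomization with an arbitrary acceptance rule, its asymptotic error rate can double but no more. Our coverage guarantee also holds with regression adjustment and with any number of Monte Carlo draws.
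\end{abstract}
\maketitle

\section{Introduction}

Fisher's randomization test is valid at every sample size and under every experimental design. \cite{IR} inverted it to obtain confidence sets in experiments with noncompliance. Their sets inherit both properties, however weak the instrument, provided that the treatment effect is the same for all units.

When effects vary, the parameter of interest is the local average treatment effect (LATE) of \cite{IA}. \cite{ACL} showed that the Imbens--Rosenbaum set, built from a studentized Anderson--Rubin statistic, still covers the LATE. That guarantee gives up both of Fisher's properties. It is asymptotic, and it relies on a central limit theorem for complete randomization. Each further design requires its own limit theorem and variance estimator, and for many designs defined by algorithms neither is known.

This paper recovers both properties under heterogeneous effects. Suppose for now that each unit is assigned to treatment with probability $1/2$, with arbitrary dependence among units, and that each complier's effect is within $h$ of the LATE. Let $\hat\tau(\beta)$ be the unstudentized Anderson--Rubin statistic, and let $\hat\tau^*(\beta)$ be its value under a fresh draw from the design. Our main theorem states that the set of $\beta$ satisfying
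\begin{equation}\label{e:intro}
|\hat\tau(\beta)|\le\big(\text{mean of the largest $\alpha$ fraction of the values of }|\hat\tau^*(\beta)|\big)+\frac{\kappa h}{4n}
\end{equation}
contains the LATE with probability at least $1-\alpha$. The constant $\kappa$ depends only on the design and on $\alpha$. For independent assignments, the last term is at most $2h\log(2/\alpha)/n$. The theorem also allows unequal assignment probabilities, and with full compliance it covers the sample average treatment effect.

The essential change from Fisher's procedure is that a quantile has been replaced by a tail mean. When the randomization distribution is normal and $\alpha=0.05$, this uses $2.34$ standard deviations in place of $1.96$. We prove that this cost is unavoidable if all designs are allowed. We also construct designs with bounded covariance under which the Imbens--Rosenbaum set misses the LATE with probability arbitrarily close to one, even after studentization.

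More can be said when the design has structure. Any critical value that is a seminorm of the outcomes and is valid under constant effects remains valid under heterogeneous effects, after a similar correction. This restores the value $1.96$ for balanced designs with a Berry--Esseen bound. For rerandomization with any acceptance rule whose acceptance probability is $e^{-o(\sqrt n)}$, we show that the worst-case asymptotic error rate of the unmodified procedure is $2\alpha$.

\subsection{Related Work}

Asymptotic validity of randomization and permutation tests under heterogeneity was established by \cite{CR}, \cite{WD}, and \cite{CF}, and for the LATE by \cite{ACL}. The validity of Fisher's test under the null of zero average effect is also the subject of \cite{SDT}, and \cite{Koj} studies it under minimization. \cite{CDLM} give finite-sample inference for quantiles of individual effects. Limit theory for rerandomization \citep{MR} is developed in \cite{LDR} and \cite{WL}.

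For binary outcomes, exact intervals for the average effect can be found by testing all compatible tables of potential outcomes \citep{RH}. For bounded outcomes, \cite{San} and \cite{Fre} obtain finite-sample intervals from concentration inequalities for Bernoulli, completely randomized, and related designs. The variance-adaptive interval of \cite{Fre} for Bernoulli trials uses asymptotically $2.72$ standard errors at $\alpha=0.05$. When no normal approximation is available, the usual recourse is Chebyshev's inequality with an estimated variance bound, which uses $4.47$ (see, e.g., \citealp{KPDH}). For the mean of a single bounded sample, finite-sample intervals of asymptotically normal width are given by \cite{RW} and \cite{MTR}, among others.

Our argument uses two known ideas. The first is unbiased imputation. \cite{CI} impute the vector that determines the error of the Horvitz--Thompson estimator and obtain variance estimators that are conservative in expectation for general designs. We use the same imputation. Comparisons of resampled and true expectations also underlie the confidence regions of \cite{ABR} for independent data. The second is that the tail mean is a convex upper bound for the quantile \citep{RU,NS}, and is the best such bound that follows from a comparison in convex order \citep{MN}. To our knowledge, the coverage theorem for arbitrary designs, the matching construction, and the factor of two for general rerandomization are new.

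\subsection{Organization}
Section \ref{s:setup} fixes notation. Section \ref{s:main} contains the main theorem and the lower bounds. Section \ref{s:structured} treats designs with additional structure, Section \ref{s:reg} adds covariates, and Section \ref{s:impl} concerns computation. Most proofs are in the appendices.

\section{Basic Setup}\label{s:setup}

\subsection{Notation and Identification Assumptions}
There are $n$ units. Under assignment $z\in\{0,1\}$, unit $i$ takes treatment $d_i(z)\in\{0,1\}$. The compliers are $\C=\{i:d_i(1)>d_i(0)\}$.

\begin{assumption}[Exclusion and Monotonicity]\label{a:iv}
The outcome of unit $i$ is a function $y_i(d)$ of the treatment it takes. Further, $d_i(1)\ge d_i(0)$ for all $i$, and $\C$ is nonempty.
\end{assumption}

The LATE is $\bar\beta=|\C|^{-1}\sum_{i\in\C}\big(y_i(1)-y_i(0)\big)$.

\begin{assumption}[Bounded Heterogeneity]\label{a:h}
For a known $h\ge0$ and all $i\in\C$, we have $|y_i(1)-y_i(0)-\bar\beta|\le h$.
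\end{assumption}

The constant-effect model has $h=0$. If outcomes lie in $[0,1]$, the assumption holds automatically with $h=2$, and one may use $h=1+|\beta|$ when testing the value $\beta$. We do not otherwise restrict the outcomes.

For vectors, $x\cdot y$ is the inner product, $x\odot y$ is the entrywise product, and $\|x\|$ is the Euclidean norm. We write $\mathcal Z$ for a standard normal variable and $\Phi$ for its distribution function.

\subsection{Experimental Design and Data Environment}
A \emph{design} is any known distribution of the assignment vector $Z\in\{0,1\}^n$. We observe $Z_i$, $D_i=d_i(Z_i)$, and $Y_i=y_i(D_i)$. Fix numbers $\pi_i\in(0,1)$ and set
\[
\xi_i=\frac{Z_i-\pi_i}{\pi_i(1-\pi_i)},\qquad \lambda=\text{the largest eigenvalue of }\E[\xi\xi'].
\]
The natural choice is $\pi_i=\P(Z_i=1)$, but coverage will hold for every choice. We speak of the \emph{balanced} case when all $\pi_i=1/2$.

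\subsection{Statistical Framework}
Potential outcomes, compliance decisions, and covariates are fixed, and probabilities refer to the design. We let $Z^*$ be an independent copy of $Z$ and define $\xi^*$ from it. A star on an expectation or a related operation means that $Z$ is held fixed.

\section{Confidence Sets Without Regression Adjustment}\label{s:main}

\subsection{Estimator}
Let $W_i(\beta)=Y_i-\beta D_i$. The Anderson--Rubin statistic and its randomization counterpart are
\[
\hat\tau(\beta)=\frac1n\,\xi\cdot W(\beta),\qquad
\hat\tau^*(\beta)=\frac1n\,\xi^*\cdot\hat a(\beta),\qquad
\hat a_i(\beta)=\pi_i(1-\pi_i)\,\xi_i^2\,W_i(\beta).
\]
In the balanced case $\hat a(\beta)=W(\beta)$, so $\hat\tau^*(\beta)$ has Fisher's randomization distribution. In that case, the \emph{Imbens--Rosenbaum set} consists of those $\beta$ for which $|\hat\tau(\beta)|$ is at most the $1-\alpha$ quantile of $|\hat\tau^*(\beta)|$.

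\subsection{Critical Values and Confidence Sets}
The tail mean, or expected shortfall, of a random variable $X$ with quantile function $F_X^{-1}$ is
\begin{equation}\label{e:ES}
\ES_\alpha(X)=\frac1\alpha\int_{1-\alpha}^1F_X^{-1}(u)\,du=\max\big\{\E[\omega X]:0\le\omega\le1/\alpha,\ \E\omega=1\big\}.
\end{equation}
Define
\[
\rho(x)=\ES_\alpha\big(|\xi^*\cdot x|\big),\qquad
\kappa=\sup_{\|x\|=1}\rho(x)^2,\qquad
B(\beta)=\max_i\Big(|1-2\pi_i|\,|W_i(\beta)|+\frac h{\xi_i^2}\Big).
\]
Our critical value and confidence set are
\begin{equation}\label{e:set}
c(\beta)=\frac{\rho\big(\hat a(\beta)\big)+\kappa B(\beta)}n,\qquad
I_{1-\alpha}=\big\{\beta\in\R:|\hat\tau(\beta)|\le c(\beta)\big\}.
\end{equation}
In the balanced case $B(\beta)=h/4$, which gives \eqref{e:intro}. Any upper bound may be used in place of $\kappa$. The next lemma supplies such bounds, also for the constant $\bar\kappa=\sup_{\|x\|=1}\ES_\alpha\big((\xi\cdot x)^2\big)$ needed in Section \ref{s:reg}.

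\begin{lemma}\label{l:kappa}
Every design satisfies $\kappa\le\bar\kappa\le\lambda/\alpha$. Suppose that the design has density at most $1/p$ with respect to a design under which $\E e^{\xi\cdot x}\le e^{K\|x\|^2/2}$ for all $x$. Then
\[
\kappa\le2K\log\frac2{\alpha p},\qquad \bar\kappa\le2K\log\frac{2e}{\alpha p},\qquad\lambda\le2K\log\frac{2e}p.
\]
\end{lemma}

Independent fair coins have $K=4$. Matched pairs have $K=8$, and so do mixtures of matched-pair designs, which include balanced complete and stratified randomization. The Gram--Schmidt Walk design with parameter $\phi$ has $K=4/\phi$ \citep{HSSZ}. The density condition covers rerandomization of any of these designs, by any rule with acceptance probability $p$.

\subsection{Theoretical Guarantees}

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:iv} and \ref{a:h}, for every $n$, every design, and every $\alpha\in(0,1)$,
\[
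\P\big(\bar\beta\in I_{1-\alpha}\big)\ge1-\alpha.
\]
In the balanced case we also have, for every realized assignment,
\begin{equation}\label{e:oracle}
c(\bar\beta)\le\ES_\alpha\big(|\hat\tau(\bar\beta)|\big)+\frac{h\sqrt{\kappa|\C|}}{2n}+\frac{\kappa h}{4n}.
\end{equation}
\end{theorem}

The reason is as follows. At the true LATE, $n\hat\tau=\xi\cdot a$ for a fixed unknown vector $a$. The imputation $\hat a$ is typically at distance of order $\sqrt n$ from $a$, so the randomization distribution need not approximate the sampling distribution. However, the convex function $\rho$ lies above its tangent plane at $a$. It can therefore be underestimated only through the component of $\hat a-a$ in one nonrandom direction, and that component is of order one. Subadditivity of the tail mean absorbs this error without spending any of the level $\alpha$.

The first term of \eqref{e:oracle} is the tail mean of the true sampling distribution. For bounded $h$ and $\kappa$, our critical value exceeds it by at most $o(n^{-1/2})$ when the compliance rate tends to zero. For bounded $h$, the correction $\kappa h/(4n)$ is $o(n^{-1/2})$ whenever $\lambda=o(\sqrt n)$. By Lemma \ref{l:kappa}, this includes rerandomization with $\log(1/p)=o(\sqrt n)$.

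\begin{remark}[Unknown $h$]\label{r:h}
In the balanced case, one can drop the correction and use the critical value $(1+\eps)\rho(\hat a(\beta))/n$, where $0<\eps\le1$. Coverage is then at least $1-\alpha$ for every population with $\kappa h/(2n)\le\eps\ES_\alpha(|\hat\tau(\bar\beta)|)$. When $\kappa$ is bounded and the sampling error has order $n^{-1/2}$, this allows $h$ of order $\eps\sqrt n$.
\end{remark}

\begin{remark}[Unequal arms]\label{r:pi}
The imputation is more conservative away from the balanced case. Under complete randomization with treated fraction $\pi$, constant effects, and centered outcomes, it inflates the asymptotic standard deviation by $\sqrt{1/(\pi(1-\pi))-3}$. This is $1.08$ at $\pi=0.4$ and $1.22$ at $\pi=1/3$. For very unequal arms there is a better choice. Coverage is preserved if $\rho(\hat a)$ is replaced by $\min\{\rho(\hat a),\sqrt{\kappa\,\hat a\cdot W}\}$ and $B$ is increased by $\|W\|_\infty+h$. For bounded outcomes and Bernoulli or complete randomization with $1/n\le\pi\le1/2$, the critical value then has order $(n\pi)^{-1/2}$, the rate shown to be optimal by \cite{San}.
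\end{remark}

\begin{remark}[Several arms and interference]\label{r:interference}
Suppose the target is $\sum_ja_j$, where $|a_j|\le B$ and $a_j$ is observed when an indicator $O_j$ equals one. The indicators may have any known joint law with $p_j=\E O_j>0$. This covers linear contrasts under the exposure mappings of \cite{AS}, with $j$ ranging over unit--exposure pairs. Put $\xi_j=O_j/p_j-1$ and $\hat a_j=O_ja_j/p_j$, and define $\rho$ and $\kappa$ as above. Then $\sum_j\hat a_j\pm(\rho(\hat a)+\kappa B)$ has coverage at least $1-\alpha$.
\end{remark}

\subsection{Sharpness}
The next theorem shows that the sampling error can equal the tail mean of the randomization distribution, whatever the shape of that distribution.

\begin{theorem}\label{t:sharp}
Let $G$ be a sub-Gaussian distribution with mean zero, and let $\gamma\in(0,1)$. Along a sequence $n\to\infty$, there are designs, populations, and events $E_n$ with $\P(E_n)=\gamma$ such that:
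\begin{enumerate}[label=(\roman*)]
\item exactly $n/2$ units are treated, $\P(Z_i=1)=\pi_i=1/2$, and $\lambda=O(1)$;
\item all units are compliers, $\bar\beta=0$, and $h$ and all potential outcomes are $O(\sqrt{\log n})$;
\item uniformly on $E_n$, the randomization distribution of $\sqrt n\,\hat\tau^*(0)$ has bounded second moment and converges weakly to $G$, while $\sqrt n\,\hat\tau(0)\to\ES_\gamma(G)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:sharp}
Each of the following holds along some sequence satisfying (i) and (ii).
\begin{enumerate}[label=(\alph*)]
\item Given $\alpha,\gamma\in(0,1)$, the Imbens--Rosenbaum set omits the LATE with probability at least $\gamma$ for large $n$. So does the studentized set of \cite{ACL}.
\item Given $\alpha\le0.2$ and $\eps\in(0,1)$, every critical value $\tilde c$ with $\P(|\hat\tau(\bar\beta)|\le\tilde c)\ge1-\alpha$ satisfies
\[
\liminf_{n\to\infty}\P\big(\tilde c\ge(1-\eps)c(\bar\beta)\big)>0.
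\]
Here $\tilde c$ may depend on the data and the design in any way. The inequality occurs on assignments for which $\sqrt n|\hat\tau^*(\bar\beta)|$ is asymptotically distributed as $|\mathcal Z|$.
\end{enumerate}
\end{corollary}

Thus no critical value for $\hat\tau$ improves on ours by a constant factor across all designs. The correction term is also needed, by any procedure and under any design.

\begin{proposition}\label{p:lower}
Fix a design, and let $I$ be any confidence set with coverage at least $1-\alpha$ under Assumptions \ref{a:iv} and \ref{a:h}. Consider a population with constant effects. If $J\subset\C$ is nonempty and $(Z_i)_{i\in J}$ takes at most $M$ values, then
\[
\P(\beta\notin I)\le M\alpha\qquad\text{whenever }|\beta-\bar\beta|\le h|J|/|\C|.
\]
\end{proposition}

Taking $|J|=1$ and letting $h\to\infty$ shows that, without a bound on heterogeneity, no value is ever rejected with probability above $2\alpha$. If there are enough compliers, we may take $|J|=\lfloor\log_2(1/(2\alpha))\rfloor$. Values at distance of order $h\log(1/\alpha)/|\C|$ from the LATE are then retained at least half the time, even if all outcomes are zero. On the scale of $\hat\tau$ this distance is $h\log(1/\alpha)/n$, the order of our correction for the designs listed after Lemma \ref{l:kappa}.

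\section{Confidence Sets for Structured Designs}\label{s:structured}

\subsection{Convex Critical Values}
For a given design, a convex bound smaller than the tail mean may be available. Any such bound can be used.

\begin{theorem}\label{t:convex}
Let $R$ be a seminorm on $\R^n$ such that $R(x)\le L\|x\|$ and $\P(\xi\cdot x>R(x))\le\alpha/2$ for every $x$. Under Assumptions \ref{a:iv} and \ref{a:h}, the set
\[
\big\{\beta:n|\hat\tau(\beta)|\le R(\hat a(\beta))+L^2B(\beta)\big\}
\]
contains $\bar\beta$ with probability at least $1-\alpha$.
\end{theorem}

\begin{corollary}\label{c:normal}
Let $\sigma(x)^2=\E(\xi\cdot x)^2$. Suppose that, for some $A>0$, all $u\ge0$, and all $x$ with $\sigma(x)>0$,
\begin{equation}\label{e:BE}
\P\big(\xi\cdot x>u\sigma(x)\big)\le1-\Phi(u)+A\|x\|_\infty/\sigma(x).
\end{equation}
Let $z=\Phi^{-1}(1-\alpha/2)$ and $\Delta=4\sqrt2A\alpha^{-3/2}$. Then Theorem \ref{t:convex} applies with $R(x)=z\sigma(x)+\Delta\|x\|_\infty$ and $L=z\sqrt\lambda+\Delta$.
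\end{corollary}

The bound \eqref{e:BE} holds with an absolute constant for fair coins and matched pairs by the Berry--Esseen theorem, and for balanced complete randomization by \cite{Bol}. In these designs the critical value is $z$ times the standard deviation of the randomization distribution, plus $O((\|W(\beta)\|_\infty+h)/n)$. Finite-sample coverage then has no first-order cost, although the constant in the remainder is much larger than in \eqref{e:set}.

\subsection{Rerandomization}
Call a design \emph{$p$-restricted} if no assignment has probability above $2^{-n}/p$. Rerandomizing fair coins with acceptance probability $p$ gives such a design. So does rerandomizing a balanced completely randomized experiment with acceptance probability $p\sqrt{2n}$. For these designs we can determine how badly the unmodified procedure can fail.

\begin{theorem}\label{t:rerand}
Consider a sequence of $p_n$-restricted designs with $\log(1/p_n)=o(\sqrt n)$, and take $\pi_i=1/2$ and $\alpha<1/2$. Let Assumptions \ref{a:iv} and \ref{a:h} hold with $h$ fixed. Suppose that the law of $\sqrt n\,\hat\tau(\bar\beta)$ converges weakly to some $F$, and that
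\[
\frac1n\sum_{i\in\C}\big(y_i(1)-y_i(0)-\bar\beta\big)^2\to v>0.
\]
Then the randomization distribution of $\sqrt n\,\hat\tau^*(\bar\beta)$ converges weakly, in probability, to $G=F*N(0,v)$. The limit superior of the probability that the Imbens--Rosenbaum set omits $\bar\beta$ is:
\begin{enumerate}[label=(\roman*)]
\item at most $2\alpha$, and the factor $2$ cannot be reduced;
\item at most $\alpha$ if $F$ is unimodal and symmetric about zero, or if $G$ is a centered normal law.
\end{enumerate}
\end{theorem}

For these designs, a normal randomization distribution certifies the usual procedure. Corollary \ref{c:sharp} shows why some restriction on the design is needed for such a conclusion.

\section{Confidence Sets With Regression Adjustment}\label{s:reg}

\subsection{Estimator and Critical Values}
Let $H$ be any $n\times n$ matrix computed from pretreatment covariates, such as a least-squares or kernel ridge hat matrix. Write $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms. Define
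\[
\hat\tau_\adj(\beta)=\hat\tau(\beta)-\frac1n\xi'H\hat a(\beta),\qquad
\nu=\sup_{\|b\|_\infty\le1}\ES_\alpha\big(|\xi'H(\xi\odot b)|\big),
\]
\[
c_\adj(\beta)=\frac1n\Big(\rho\big((I-H)\hat a(\beta)\big)+\big(\kappa\|I-H\|_{\rm op}+\nu\big)B(\beta)\Big).
\]
In the balanced case, this amounts to replacing $W(\beta)$ by its regression residuals, as in \cite{Ros}, and enlarging the correction. No sample splitting is used.

\subsection{Theoretical Guarantees}
\begin{theorem}\label{t:reg}
Under Assumptions \ref{a:iv} and \ref{a:h}, for every design and every $H$,
\[
\P\big(|\hat\tau_\adj(\bar\beta)|\le c_\adj(\bar\beta)\big)\ge1-\alpha.
\]
Moreover, $\nu\le\bar\kappa\|H\|_*$. If all $\pi_i=1/2$, the design is $p$-restricted, and $H$ has zero diagonal, then also $\nu\le16\log(e/(\alpha p))\|H\|_F$.
\end{theorem}

Least squares on $k$ covariates therefore needs a correction of at most $(k+1)\bar\kappa h/(4n)$ in the balanced case, with no condition on the covariates. Bias from the diagonal of the hat matrix is the known obstacle to using many covariates (see, e.g., \citealp{LYW}). If we set that diagonal to zero, then for $p$-restricted designs and fixed $h$ and $\alpha$, the correction is $o(n^{-1/2})$ as long as $k=o(n/\log^2(e/p))$.

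\section{Implementation}\label{s:impl}

It is enough to be able to simulate the design. Draw $m$ independent assignments, and append the realized one. Let $\hat I_{1-\alpha}$ be the set \eqref{e:set} computed as though the design were the empirical distribution of these $m+1$ vectors, with the $\pi_i$ unchanged. In place of $\kappa$, use $\lambda_m/\alpha$, where $\lambda_m$ is the largest eigenvalue of the empirical average of $\xi\xi'$.

\begin{theorem}\label{t:mc}
Under Assumptions \ref{a:iv} and \ref{a:h}, $\P(\bar\beta\in\hat I_{1-\alpha})\ge1-\alpha$ for every $m$. Each of $I_{1-\alpha}$ and $\hat I_{1-\alpha}$ is the complement of a union of at most two open intervals.
\end{theorem}
\begin{proof}
The $m+1$ vectors are exchangeable. Conditionally on their multiset, the law of $Z$ is their empirical distribution. Theorem \ref{t:main} applies to this conditional design, because it does not require $\pi_i=\P(Z_i=1)$. For the second claim, $\hat\tau$ and $\hat a$ are affine in $\beta$, so $c$ is convex. The two functions $\pm\hat\tau-c$ are concave, and each is positive on an open interval, possibly empty or unbounded.
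\end{proof}

The same proof applies with regression adjustment, using $\nu\le\lambda_m\|H\|_*/\alpha$. To compute $\hat I_{1-\alpha}$, one first finds $\lambda_m$ and the slope and intercept of each $\hat\tau^*(\beta)$. Each evaluation of $c(\beta)$ then takes $O(m+n)$ operations, and the endpoints are zeros of two concave piecewise linear functions. In the balanced case, the matrix Chernoff inequality \citep[Theorem 5.1.1]{Tro} gives $\E\lambda_m\le(e-1)\lambda+4n\log n/(m+1)$. Taking $m$ of order $n\log n$ thus keeps the correction of order $\lambda h/(\alpha n)$.

\appendix

\section{Preliminary Results}

By \eqref{e:ES}, the tail mean is monotone, subadditive, and positively homogeneous. In particular, $\rho$ is a seminorm with $\rho(x)\le\sqrt\kappa\|x\|$. We also have
\begin{equation}\label{e:tail}
\P\big(X>\ES_\alpha(X)\big)\le\alpha,
\end{equation}
since otherwise the normalized indicator of this event would be an admissible $\omega$ with $\E[\omega X]>\ES_\alpha(X)$.

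In the appendices, statistics are evaluated at $\beta=\bar\beta$ and the argument is omitted. Define the nonrandom quantities
\begin{align*}
w_i(z)&=y_i(d_i(z))-\bar\beta d_i(z),& t_i&=w_i(1)-w_i(0),\\
a_i&=(1-\pi_i)w_i(1)+\pi_iw_i(0),& b_i&=(1-\pi_i)^2w_i(1)-\pi_i^2w_i(0).
\end{align*}
For compliers $t_i=y_i(1)-y_i(0)-\bar\beta$, and for other units $t_i=0$. Hence $\sum_it_i=0$ and $\|t\|_\infty\le h$. In the balanced case $b=t/4$.

\begin{lemma}\label{l:id}
For every assignment, $n\hat\tau=\xi\cdot a$, $\hat a=a+\xi\odot b$, and $\|b\|_\infty\le B$.
\end{lemma}
\begin{proof}
If $Z_i=1$, then $W_i=w_i(1)$ and $\xi_i=1/\pi_i$. If $Z_i=0$, then $W_i=w_i(0)$ and $\xi_i=-1/(1-\pi_i)$. In both cases, substitution gives
\[
\xi_iW_i=\xi_ia_i+t_i,\qquad\hat a_i=a_i+\xi_ib_i,\qquad b_i=(1-2\pi_i)W_i+t_i/\xi_i^2.
\]
The claims follow from $\sum_it_i=0$ and $|t_i|\le h$.
\end{proof}

\begin{lemma}\label{l:lin}
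Let $R$ be a seminorm with $R(x)\le L\|x\|$. There is a nonrandom vector $u$ with $\|u\|\le L\|b\|_\infty$ such that, for every assignment,
\[
R(\hat a)\ge R(a)+\xi\cdot u.
\]
\end{lemma}
\begin{proof}
Let $g$ be a subgradient of $R$ at $a$. Since $R$ is $L$-Lipschitz, $\|g\|\le L$. By Lemma \ref{l:id}, $R(\hat a)\ge R(a)+g\cdot(\xi\odot b)$. Take $u=g\odot b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kappa}]
Let $X=\xi\cdot x$ with $\|x\|=1$. By \eqref{e:ES} and Jensen's inequality, $\ES_\alpha(|X|)^2\le\ES_\alpha(X^2)\le\E X^2/\alpha$, which is the first claim.

Multiplying $\omega$ by the density shows that $\ES_\alpha$ under the design is at most $\ES_\gamma$ under the reference design, where $\gamma=\alpha p$. Under the reference design, for $\theta>0$,
\[
\exp\big(\theta\ES_\gamma(|X|)\big)\le\gamma^{-1}\E e^{\theta|X|}\le2\gamma^{-1}e^{K\theta^2/2}.
\]
Optimizing over $\theta$ bounds $\kappa$. By Chernoff's bound, the $1-u$ quantile of $X^2$ is at most $2K\log(2/u)$. Averaging over $u\in(0,\gamma)$ bounds $\bar\kappa$, and the case $\alpha=1$ bounds $\lambda$.
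\end{proof}

\section{Proofs of the Coverage Theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:lin} with $R=\rho$ and $L=\sqrt\kappa$. Then $\rho(u)\le\sqrt\kappa\|u\|\le\kappa\|b\|_\infty$. Set $X=|\xi\cdot a|+|\xi\cdot u|$. Since $a$ and $u$ are nonrandom and $\xi$ has the same law as $\xi^*$, subadditivity gives
\[
\ES_\alpha(X)\le\rho(a)+\rho(u)\le\rho(a)+\kappa\|b\|_\infty.
\]
If $\bar\beta\notin I_{1-\alpha}$, then Lemmas \ref{l:id} and \ref{l:lin} give
\[
|\xi\cdot a|>\rho(\hat a)+\kappa B\ge\rho(a)-|\xi\cdot u|+\kappa\|b\|_\infty,
\]
so $X>\ES_\alpha(X)$. By \eqref{e:tail}, this has probability at most $\alpha$.

For \eqref{e:oracle}, note that $\rho(a)=n\ES_\alpha(|\hat\tau|)$ and $\rho(\hat a)\le\rho(a)+\sqrt\kappa\|\xi\odot t\|/4$. In the balanced case, $\|\xi\odot t\|=2\|t\|\le2h\sqrt{|\C|}$.
\end{proof}

\begin{proof}[Proofs of Remarks \ref{r:h}--\ref{r:interference}]
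For Remark \ref{r:h}, take $X=|\xi\cdot a|+(1+\eps)|\xi\cdot u|$. Noncoverage implies $X>(1+\eps)\rho(a)\ge\rho(a)+\kappa h/2\ge\ES_\alpha(X)$.

For Remark \ref{r:pi}, put $\bar w=\max_{i,z}|w_i(z)|$, which is at most $\|W\|_\infty+h$. Let $V_i=(1-\pi_i)w_i(1)^2+\pi_iw_i(0)^2$ and $V=\sum_iV_i\ge\|a\|^2$. We may assume $V>0$. The identity $\hat a=a+\xi\odot b$, applied to the squared outcomes, gives $\hat a\cdot W=V+\xi\cdot\tilde b$ for a nonrandom $\tilde b$ with $|\tilde b_i|\le V_i\le\bar w^2$. Hence $\|\tilde b\|\le\bar w\sqrt V$, and
\[
\sqrt{\kappa\,\hat a\cdot W}\ge\sqrt{\kappa V}-\sqrt{\kappa/V}\,|\xi\cdot\tilde b|\ge\rho(a)-\sqrt{\kappa/V}\,|\xi\cdot\tilde b|.
\]
The subtracted term has tail mean at most $\kappa\bar w$. Add it to $X$ in the proof of Theorem \ref{t:main}. The stated rate follows from $\kappa\le\lambda/\alpha=O(1/\pi)$ and $\E[\hat a\cdot W]=V\le n\bar w^2$.

In Remark \ref{r:interference}, the estimation error is $\xi\cdot a$ and $\hat a=a+\xi\odot a$. The proof of Theorem \ref{t:main} applies with $b=a$.
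\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Take $u$ from Lemma \ref{l:lin}, so that $R(u)\le L^2B$. Noncoverage implies that, for one of the two signs,
\[
\xi\cdot(\pm a-u)>R(a)+R(u)\ge R(\pm a-u).
\]
Each of these events has probability at most $\alpha/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:normal}]
Clearly $R$ is a seminorm with $R(x)\le L\|x\|$. We may assume $\sigma(x)>0$. Put $s=\Delta\|x\|_\infty/\sigma(x)$ and $s_0=\sqrt{2/\alpha}$. If $s\ge s_0$, Markov's inequality for $(\xi\cdot x)^2$ gives $\P(\xi\cdot x>R(x))\le\alpha/2$. Suppose $s<s_0$. The function $1-\Phi$ is convex on $[0,\infty)$, and $1-\Phi(z+s_0)\le1/(2s_0^2)=\alpha/4$. Therefore
\[
1-\Phi(z+s)\le\frac\alpha2-\frac{\alpha s}{4s_0}=\frac\alpha2-\frac{A\|x\|_\infty}{\sigma(x)},
\]
and \eqref{e:BE} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
By Lemma \ref{l:id}, $n\hat\tau_\adj=\xi'(I-H)a-Q$, where $Q=\xi'H(\xi\odot b)$. Apply Lemma \ref{l:lin} to $R(x)=\rho((I-H)x)$ with $L=\sqrt\kappa\|I-H\|_{\rm op}$, and set $X=|\xi'(I-H)a|+|Q|+|\xi\cdot u|$. Noncoverage implies
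\[
X>R(a)+\big(\nu+\kappa\|I-H\|_{\rm op}\big)\|b\|_\infty\ge\ES_\alpha(X),
\]
so \eqref{e:tail} gives the coverage statement.

To bound $\nu$, let $b$ now be any vector with $\|b\|_\infty\le1$. Let $H=\sum_j\mu_je_jf_j'$ be a singular value decomposition. Then
\[
|Q|\le\frac12\sum_j\mu_j\Big((\xi\cdot e_j)^2+\big(\xi\cdot(f_j\odot b)\big)^2\Big),
\]
whose tail mean is at most $\bar\kappa\|H\|_*$. If $H$ has zero diagonal and the assignments are fair coins, then
\[
\E Q^2=16\sum_{i<j}(H_{ij}b_j+H_{ji}b_i)^2\le32\|H\|_F^2.
\]
Bonami's inequality states that a polynomial of degree two in independent signs satisfies $\|Q\|_{L^q}\le(q-1)\|Q\|_{L^2}$ for $q\ge2$ \citep[Theorem 9.21]{OD}. H\"older's inequality gives $\ES_\gamma(|Q|)\le\gamma^{-1/q}\|Q\|_{L^q}$. Take $\gamma=\alpha p$ and $q=2+\log(1/\gamma)$, change measure as in Lemma \ref{l:kappa}, and use $e\sqrt{32}<16$.
\end{proof}

\section{Proofs of the Lower Bounds}

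\begin{proof}[Proof of Theorem \ref{t:sharp}]
A hidden state $S$ will determine the sampling error. The treatment effects will be chosen so that the randomization distribution spreads each of its two values back over the corresponding part of $G$.

Let $U$ be uniform on $(0,1)$. Let $G_1$ and $G_0$ be the laws of $G^{-1}(U)$ given $U>1-\gamma$ and $U\le1-\gamma$, respectively, and let $m_1$ and $m_0$ be their means. Then
\[
G=\gamma G_1+(1-\gamma)G_0,\qquad m_1=\ES_\gamma(G),\qquad\gamma m_1+(1-\gamma)m_0=0.
\]

\emph{Step 1: an auxiliary function.} Let $N=2^d$ and $\Gamma=\mathbb F_2\times\mathbb F_2^d$, with cosets $\Gamma_j=\{j\}\times\mathbb F_2^d$. As $d\to\infty$, there are functions $f\colon\Gamma\to\R$ such that:
\begin{itemize}
\item $f(0)=0$, and $f$ sums to zero on each coset;
\item the empirical laws of $m_1+f$ on $\Gamma_0$ and of $m_0+f$ on $\Gamma_1$ have bounded second moments and converge to $G_1$ and $G_0$;
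\item $\max_{u\in\Gamma}\big|\sum_{\chi\in\Gamma}f(\chi)(-1)^{u\cdot\chi}\big|=O(\sqrt{N\log N})$.
\end{itemize}
To see this, set $f(0)=0$ and draw the other values independently, from the centered version of $G_1$ on $\Gamma_0$ and of $G_0$ on $\Gamma_1$. The last two properties hold with probability tending to one, by the law of large numbers and a sub-Gaussian union bound. Now subtract from the drawn values in each coset their average, which is $O_p(N^{-1/2})$. This gives the first property and preserves the others.

\emph{Step 2: the population.} Set $n=6N-4$ and
\[
t_u=\frac{\sqrt n}{2N}\sum_{\chi\in\Gamma}f(\chi)(-1)^{u\cdot\chi},\qquad u\in\Gamma.
\]
Then $t_u=O(\sqrt{\log n})$, and $t_u=0$ for $u=(0,0)$ and $u=(1,0)$. Let $\mathcal U$ consist of the other $2N-2$ elements of $\Gamma$. Fourier inversion gives
\begin{equation}\label{e:fourier}
\sum_{u\in\mathcal U}t_u(-1)^{u\cdot\chi}=\sqrt n\,f(\chi).
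\end{equation}
There are three blocks of compliers. The first is indexed by $\mathcal U$ and has $y_u(1)=-y_u(0)=t_u/2$. The second has $N$ units, with both potential outcomes equal to $\frac12\sqrt{n/N}$. The third contains one partner for each unit in the first two blocks, with both potential outcomes zero. Taking $\chi=0$ in \eqref{e:fourier} shows that $\bar\beta=0$. This proves (ii), with $h=\max_u|t_u|$.

\emph{Step 3: the design.} Write $\eps_i=2Z_i-1$. Draw $S\sim\mathrm{Bernoulli}(\gamma)$ and then $\chi$ uniformly from $\Gamma_S$. In the first block, set $\eps_u=(-1)^{u\cdot\chi}$. In the second, round $(N+m_S\sqrt N)/2$ at random to an adjacent integer, without bias, and treat a uniformly chosen subset of that size. Give each partner the opposite assignment.

Exactly $n/2$ units are treated. Each $\eps_i$ has mean zero, by the definition of $\mathcal U$ in the first block and because $\E m_S=0$ in the second. The law of $\chi$ has density at most $2$ with respect to the uniform law on $\Gamma$. By orthogonality of characters, the second-moment matrix of the first block has norm at most $2$. The second block is exchangeable. Its second-moment matrix has one eigenvalue equal to $\E(\sum_i\eps_i)^2/N=O(1)$, and the others are at most $N/(N-1)$. The triangle inequality gives $\lambda=O(1)$, which proves (i).

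\emph{Step 4: the randomization distribution.} In the first block, $Y_u=\eps_ut_u/2$. By \eqref{e:fourier},
\[
\sqrt n\,\hat\tau^*=\frac2{\sqrt n}\sum_i\eps_i^*Y_i=f(\chi+\chi^*)+m_{S^*}+O(N^{-1/2}),
\]
uniformly over both assignments. Let $E_n=\{S=1\}$. On this event, setting $Z^*=Z$ gives $\sqrt n\,\hat\tau=m_1+o(1)$. Further, given $S^*=1$ the sum $\chi+\chi^*$ is uniform on $\Gamma_0$, and given $S^*=0$ it is uniform on $\Gamma_1$. The randomization distribution therefore has bounded second moment and converges to $\gamma G_1+(1-\gamma)G_0=G$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
For (a), let $G$ put mass $\alpha/4$ at each of $\pm1$ and the rest at zero. Then $\ES_\gamma(G)>0$, while on $E_n$ the $1-\alpha$ quantile of $\sqrt n|\hat\tau^*|$ tends to zero. Hence the LATE is rejected on $E_n$ for large $n$. With equal group sizes, the variance estimator of \cite{ACL} at $Z^*$ is a constant multiple of
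\[
\sum_i(W_i-\bar W)^2-\frac n4(\hat\tau^*)^2,
\]
where $\bar W$ is the mean of the $W_i$. The absolute studentized statistic is thus an increasing function of $|\hat\tau^*|$, and the two tests coincide.

For (b), let $G$ be the law of $|\mathcal Z|\operatorname{sign}(|\mathcal Z|-\sqrt{2\log2})$. It has mean zero and puts mass greater than $0.23$ on $(0,\infty)$. Hence $\ES_\gamma(G)=\ES_\gamma(|\mathcal Z|)$ for $\gamma\le0.23$. Choose $\gamma\in(\alpha,0.23)$ such that $\ES_\gamma(|\mathcal Z|)>(1-\eps)\ES_\alpha(|\mathcal Z|)$. On $E_n$ we have $\sqrt n\,c\to\ES_\alpha(|\mathcal Z|)$, because second moments are bounded and $\kappa h=O(\sqrt{\log n})$. So $|\hat\tau|\ge(1-\eps)c$ on $E_n$ for large $n$. The event $E_n\cap\{\tilde c\ge|\hat\tau|\}$ has probability at least $\gamma-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Put $e=(\beta-\bar\beta)|\C|/|J|$, so that $|e|\le h$. Fix a possible value $z$ of $(Z_i)_{i\in J}$. For each $i\in J$, alter $y_i(1-z_i)$ so that the effect of unit $i$ becomes $\bar\beta+e$. The new population has LATE $\beta$. It satisfies Assumption \ref{a:h}, since $\beta$ and all complier effects lie between $\bar\beta$ and $\bar\beta+e$. The two populations produce the same data when $(Z_i)_{i\in J}=z$. Under the original population, therefore, $\P(\beta\notin I,\ (Z_i)_{i\in J}=z)\le\alpha$. Sum over $z$.
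\end{proof}

\section{Proof of Theorem \ref{t:rerand}}

Write $\eps=\xi/2\in\{-1,1\}^n$. By Lemma \ref{l:id},
\[
T^*:=\sqrt n\,\hat\tau^*=\frac{\xi^*\cdot a}{\sqrt n}+\frac1{\sqrt n}\sum_it_i\eps_i\eps_i^*,
\]
and the law of the first term converges to $F$. Fix a smooth, compactly supported function $\psi$. Define $\Psi(\eps)=\E^*\psi(T^*)$ on the whole cube, with $\eps^*$ always drawn from the actual design. Constants below may depend on $\psi$ and $h$.

Suppose first that $\eps$ is uniform on the cube. Then $\eps\odot\eps^*$ is uniform and independent of $\eps^*$. By Lindeberg's theorem, the mean $\bar\Psi$ of $\Psi$ over the cube converges to $\int\psi\,dG$.

Let $\eps^{(i)}$ be $\eps$ with its $i$th sign reversed. Taylor's theorem gives
\[
|\Psi(\eps)-\Psi(\eps^{(i)})|\le\frac{2h}{\sqrt n}|r_i|+\frac Cn,\qquad r_i=\E^*[\psi'(T^*)\eps_i^*].
\]
Since $\|r\|^2=\E^*[\psi'(T^*)\,\eps^*\cdot r]\le C\sqrt\lambda\|r\|$ and $\lambda\ge4$, we obtain
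\[
\sum_i\big(\Psi(\eps)-\Psi(\eps^{(i)})\big)^2\le C\lambda/n\qquad\text{for all }\eps.
\]
If this sum is everywhere at most $V$, then under the uniform law $|\Psi-\bar\Psi|>\delta$ has probability at most $2e^{-\delta^2/V}$ \citep[Theorem 5.3]{BLM}. Lemma \ref{l:kappa} gives $\lambda\le8\log(2e/p_n)$. Under the actual design, it follows that
\[
\P\big(|\Psi(\eps)-\bar\Psi|>\delta\big)\le\frac2{p_n}\exp\Big(-\frac{\delta^2n}{C\log(2e/p_n)}\Big)\to0.
\]
Applying this to a countable convergence-determining family of functions $\psi$ proves convergence to $G$.

Let $X\sim F$ be independent of $\mathcal Z$. Because $G$ has a positive density, the randomization quantile of $|T^*|$ converges in probability to the number $q>0$ with $\P(|X+\sqrt v\mathcal Z|\ge q)=\alpha$. By the portmanteau theorem, the limit superior of the noncoverage probability is at most $\P(|X|\ge q)$. Given $X\ne0$, the variable $\mathcal Z$ has the same sign as $X$ with probability $1/2$. Hence $\P(|X|\ge q)\le2\alpha$.

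If $F$ is symmetric and unimodal, then $\P(|X+y|<q)\le\P(|X|<q)$ for every $y$, so $\P(|X|\ge q)\le\alpha$. If $G$ is centered normal, Cram\'er's decomposition theorem shows that $F$ is centered normal or a point mass at zero. This proves (ii).

It remains to show that the factor $2$ is sharp. Fix $\gamma<2\alpha$ and $x>0$, and let $n$ be divisible by four, with all units compliers. The first $n/2$ units have $y_i(0)=y_i(1)=1$. The others have $y_i(1)=-y_i(0)=\pm1/2$, with each sign used equally often. Then $\bar\beta=0$, $v=1/2$, and $\sqrt n\,\hat\tau=2n^{-1/2}\sum_{i\le n/2}\eps_i$. Let $F$ put mass $\gamma/2$ at each of $\pm x$ and the rest at zero. Draw $X\sim F$, and use balanced complete randomization conditioned on $\sqrt n\,\hat\tau$ taking an attainable value nearest to $X$. By Stirling's formula, this design is $p_n$-restricted with $p_n$ of order $1/n$. As $x\to\infty$, $\P(|X+\sqrt v\mathcal Z|\ge x)\to\gamma/2<\alpha$. For a large fixed $x$ we thus have $q<x$, and the noncoverage probability tends to $\gamma$. \qed

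\end{document}
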